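# A direct proof of ergodicity for billiards with disjoint cylindric scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simányi proved that a transitive cylindric billiard is ergodic and completely hyperbolic if any two of its base spaces intersect nontrivially. We derive this directly from Pesin theory. The proof does not use the Chernov–Sinai Ansatz, the Local Ergodic Theorem, ball-avoiding theorems, topological dimension theory, or the ergodicity of any sub-billiard.

## 1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathcal L$ for any lattice $\mathcal L$. A subspace is *rational* if it is spanned by lattice vectors. For $1\le i\le k$, let $C_i$ be the open $r_i$-neighbourhood of a translated subtorus with tangent space $A_i$, where $L_i=A_i^\perp$ has dimension at least 2.

Put $Q=\mathbb T^d\setminus\bigcup C_i$. As usual, each $C_i$ is understood to contribute a face to $\partial Q$, since a hidden scatterer cannot count towards transitivity. The billiard flow $S^t$ acts on points $x=(q,v)$ of $M=Q\times\mathbb S^{d-1}$ and preserves the Liouville measure $\mu$.

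**Theorem.** *Assume that*

* (i) *$\operatorname{int}Q$ is connected;*
* (ii) *$Q$ subtends a positive solid angle at each boundary point;*
* (iii) *$L_i\cap L_j\neq\{0\}$ for all $i,j$.*

*Then every invariant function is almost everywhere a function of the orthogonal projection of $v$ to $\bigcap A_i$. If $\bigcap A_i=\{0\}$, the flow is ergodic and completely hyperbolic.*

**Previous work.** The last sentence is the theorem of Simányi [S1], whose proof is the only one I know. It proceeds by induction on $k$, starting from the ergodicity of Sinai billiards. It relies on the Local Ergodic Theorem [SC, KSS, BCST], whose hypothesis, the Chernov–Sinai Ansatz, is verified using mixing of sub-billiards. It also uses Szász's strong ball-avoiding theorem [Sz] and the dimension theory of slim sets.

A local theorem without the Ansatz is proved in the plane in [CS2] and claimed in all dimensions in the preprint [S2]. We use neither.

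**What is new.** The proof is new, and it covers non-transitive tables at no extra cost. The difficulty lies in the orbits that meet only some of the cylinders. The strategy of [S1] is to show that such orbits are topologically negligible and are rare on singularity manifolds. Two observations make both tasks unnecessary.

1. Singular orbits need not be hyperbolic. It is enough that their neutral directions are *tangent to the singularity set*. This follows from Fourier series and Poincaré recurrence (Lemmas 4 and 5).
2. Near a segment that meets the cylinders $C_i$, $i\in I$, an invariant function depends only on the projection of $v$ to $\bigcap_{i\in I}A_i$. This follows by applying Baire's theorem to a maximal counterexample (Proposition 10).

The local Hopf argument is proved in full in §5. Endpoint coordinates replace the geometry of corners and tangencies, and a random line segment replaces coverings by parallelograms.

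**Borrowed ideas.** Lemma 1 reproves a computation from [S1]. Distinguishing hypersurfaces by the sign of a quadratic form is due to Chernov and Simányi [S1, CS1]. Summation over returns and chains of short leaves come from Sinai and Chernov [SC]. The criterion for nonzero exponents is Wojtkowski's [Wo], and the rotation group in §7 comes from [SS].

## 2. Conventions and quoted results

Each $C_i$ lifts to a locally finite union of convex cylinders in $\mathbb R^d$. Their boundaries are the *walls* with *label* $i$, and $\nu$ denotes the outer unit normal of a cylinder. A *cusp* is a point of $Q$ where $0$ lies in the convex hull of the normals of the walls through it. Condition (ii) says that there are no cusps.

A *table* is a union $Q$ of components of the complement of finitely many cylinders, satisfying (ii) and (iii). Condition (i) is used only in §7. Near a boundary point the walls are graphs over a common hyperplane, so cylinders that contribute no face can be deleted. We always delete them.

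A collision is *singular* if it is tangential or lies on two walls. An orbit segment without singular collisions is *regular*. A *link* is the segment between consecutive collisions. Let $\mathcal S_N^+$ and $\mathcal S_N^-$ be the compact sets of points that are not regular on $[0,N]$ and $[-N,0]$, respectively. On a hypersurface, "almost every" refers to area.

We quote three results. The two dynamical ones are also used in [S1].

**(B) Bounded number of collisions** [BFK]. On a table, the number of collisions of a regular trajectory in unit time is uniformly bounded. The nondegeneracy hypothesis of [BFK] holds because, by (ii), cylinders whose walls meet at a point of $Q$ have a common interior point. Consequently the flow over bounded time intervals is semialgebraic.

**(S) Semialgebraic sets.** We use stratification, uniform finiteness of finite fibres, and the Sard and Łojasiewicz theorems [BCR]. We also use Wongkew's bound [W]: if $X\subset\mathbb R^n$ is semialgebraic with $\dim X<n$, and $B$ is a ball of radius $r\ge\rho$, then the $\rho$-neighbourhood of $X\cap B$ has volume at most $C_X\rho r^{n-1}$.

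**(P) Pesin theory** [KS, Parts I and II]. Let $\Pi$ be a small transversal to the flow on which almost every point has nonzero transversal Lyapunov exponents. Almost every $x\in\Pi$ has a local stable manifold in $\Pi$. This is a $C^1$ disc of dimension $d-1$ whose points have regular forward orbits. These orbits converge to each other after time shifts, and tangent vectors to the disc contract to zero modulo the flow direction.

A *stable leaf of $x$* is any $(d-1)$-disc in $\Pi$ through $x$ that a regular piece of the flow carries into the local stable manifold of $x$ or of a later return of $x$. Unstable leaves are defined symmetrically. The leaves are absolutely continuous, so for every null set $X\subset\Pi$:

* **(P1)** For almost every $x$, the set $X$ meets the leaves of $x$ in null subsets of those leaves.
* **(P2)** For almost every pair $(x,y)$, no stable leaf of $x$ meets an unstable leaf of $y$ transversally at a point of $X$.

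To apply [KS], use the return map to the walls and the faces of a fundamental parallelepiped. This map is semialgebraic, so (S) gives the required power bounds on its derivatives and on neighbourhoods of its singularities.

## 3. Jacobi fields

A variation $(\delta q,\delta v)$ of a regular orbit defines a *Jacobi field* $J(t)$, the component of $\delta q(t)$ orthogonal to $v(t)$, with $J'=\delta v$. On links $J''=0$. At a collision with label $i$ and reflection $R_\nu$,
$$J^+=R_\nu J^-,\qquad J'^+=R_\nu(J'^-+\Theta J^-).$$
Here $\Theta\ge0$ is symmetric on $(v^-)^\perp$, with kernel $(A_i+\mathbb Rv^-)\cap(v^-)^\perp$. Therefore
$$\beta_J(t)=\langle J,J'\rangle=\tfrac12\tfrac{d}{dt}|J|^2$$
is nondecreasing, with derivative $|J'|^2$ on links, and $|J|$ is convex. Call $J$ *neutral* on a segment if $\beta_J$ is constant there, or equivalently if $J'\equiv0$.

If a hypersurface of $M$ is tangent to the flow, its tangent space at a point is
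$$\{J:\langle Y',J\rangle-\langle Y,J'\rangle=0\}$$
for some Jacobi field $Y\ne0$. The expression on the left is independent of time. Call the hypersurface *diverging* if $\beta_Y(0)>0$ at every point, and *converging* if $\beta_Y(0)<0$ at every point. Three facts follow at once:

* Forward images of diverging hypersurfaces are diverging.
* Diverging and converging hypersurfaces are transversal to each other.
* On either kind $Y'\ne0$, so $(q,v)\mapsto v$ restricts to a submersion.

Fix unit vectors $e_{ij}\in L_i\cap L_j$. A link from label $i$ to label $j$ is *resonant* if $v\perp e_{ij}$. A segment is *nonresonant* if it contains no resonant link. For a nonempty set $I$ of labels, put $A_I=\bigcap_{i\in I}A_i$, and let $P_I$ be the orthogonal projection to $A_I$.

**Lemma 1.** (a) *On a regular nonresonant segment with label set $I\neq\emptyset$, every neutral field comes from a translation by a vector of $A_I$.*

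(b) *The hypersurface $\{v\perp e_{ij}\}$ of resonant links becomes diverging after the collision that ends the link.*

*Proof.* (a) Just before and after the $n$-th collision, a neutral field equals $a_n+\alpha_nv^-$ and $a_n+\alpha_nv^+$, with $a_n\in A_{i_n}$. It is constant on the next link, so
$$(\alpha_n-\alpha_{n+1})v=a_{n+1}-a_n.$$
Taking the scalar product with $e_{i_ni_{n+1}}$ gives $\alpha_n=\alpha_{n+1}$. Hence all the $a_n$ equal one vector of $A_I$.

(b) On the link $Y\equiv e_{ij}$, so $\beta_Y=0$. Since $e_{ij}\perp A_j+\mathbb Rv$, the next collision strictly increases $\beta_Y$. ∎

**Lemma 2.** (a) *Apart from a semialgebraic set of codimension at least 2 in $M$, the set $\mathcal S_N^+$ is a converging hypersurface. If the first singular collision occurs at time $t^*$ and position $q^*$, the tangent space is $\{J:\langle J(t^*),n\rangle=0\}$. Here $n\neq0$ is orthogonal to the incoming velocity and is a linear combination of the normals at $q^*$.*

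(b) *Almost every point of a diverging hypersurface has a regular nonresonant forward orbit with at least one collision.*

*The time-reversed statements also hold.*

*Proof.* (a) First, two walls cannot have parallel normals along a $(d-2)$-manifold in $Q$. Opposite normals would give a cusp. Suppose the normals both equal $\nu$, and let $\pi_1,\pi_2$ be the projections to the base spaces. The difference $\pi_1/r_1-\pi_2/r_2$ of the second fundamental forms has rank at most 1 on $\nu^\perp$, so we may assume it is nonnegative there. Testing on $L_2\cap\nu^\perp$ gives $r_1\le r_2$, so it is nonnegative on $\mathbb R^d$. With the origin at a contact point, the cylinders are
$$\{h:|\pi_jh|^2/r_j+2\langle h,\nu\rangle<0\},\qquad j=1,2.$$
Thus the first lies inside the second and contributes no face, a contradiction.

The singular collision vectors $(q^*,v^*)$ form a set of dimension at most $2d-3$, so $\dim\mathcal S_N^+\le2d-2$. Stratify, and discard the lower-dimensional strata. On each remaining stratum, $t^*$ and $q^*$ are smooth, and the collision is a tangency or lies on two transversal walls. Let $n$ be the normal in the first case, and a nonzero combination of the two normals orthogonal to $v^*$ in the second.

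A variation inside the stratum has $\delta q^*\perp n$ and $\delta q^*\in J(t^*)+\mathbb Rv^*$. Hence $\langle J(t^*),n\rangle=0$, and by dimension this equation defines the tangent space. So $Y(t)=(t-t^*)n$ just before $t^*$, and $\beta_Y<0$ at all earlier times.

(b) By (a) and transversality, almost every point has a regular forward orbit. The velocity is a submersion on every forward image of the hypersurface. Hence, for almost every point, no future velocity lies in any $e_{ij}^\perp$ or in any rational hyperplane. A ray in such a direction is dense in $\mathbb T^d$, so it hits a wall. ∎

## 4. Translations and singular orbits

**Lemma 3.** *For each nonempty $I$ there is an $A_I$-invariant table $Q_I\supset Q$ whose cylinders are the $C_i$, $i\in I$, and possibly others whose closures miss $Q$.*

*Proof.* The cusps of $\mathbb T^d\setminus\bigcup_{i\in I}C_i$ form a compact $A_I$-invariant set disjoint from $Q$. Cover it by finitely many thin cylinders with axis direction $A_I$ and closures disjoint from $Q$. Remove these one at a time.

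A new cusp can arise only if the new radius is a critical value of the distance to the new axis on a stratum of an intersection of older walls. There are finitely many such values, and we avoid them by slightly increasing the radius. Condition (iii) persists because $A_I^\perp\supset L_i$ for $i\in I$. ∎

Regular $Q$-trajectories with labels in $I$ are regular $Q_I$-trajectories. Call $x$ *$I$-typical* if its $Q_I$-trajectory is regular and the closure $\Omega(x)\subset Q_I$ of that trajectory has two properties: it is $A_I$-invariant, and it equals both the forward and the backward limit set of the trajectory. The set of $I$-typical points is $A_I$-invariant.

**Lemma 4.** *Every bounded invariant function of the $Q_I$-flow is $A_I$-invariant modulo null sets. Almost every point is $I$-typical.*

*Proof.* Let $S_0^t$ be the flow restricted to velocities in $A_I^\perp$. For fixed $a=P_Iv$, put $\lambda=\sqrt{1-|a|^2}$. On this level set the flow is $S_0^{\lambda t}$ followed by translation by $ta$.

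Expand an invariant function in a Fourier series under the torus $A_I/(A_I\cap\mathcal L)$. Its component of frequency $\xi$ is either zero or an eigenfunction of $S_0^t$ with frequency $-\langle\xi,a\rangle/\lambda$. The flow $S_0^t$ has only countably many eigenvalues. So for $\xi\neq0$ the component vanishes for almost every $a$.

Apply this to the invariant sets $\{x:\text{the trajectory of }x\text{ meets }O\}$, where $O$ runs through a countable base of open sets. For almost every $x$ we get $\Omega(x)=\Omega(x+a)=\Omega(x)+a$ for a dense set of $a\in A_I$, and hence $\Omega(x)$ is $A_I$-invariant. The assertion about limit sets is Poincaré recurrence. ∎

The next lemma replaces the Ansatz. Write $\mathcal S=\mathcal S_1^+$.

**Lemma 5.** *Almost every $y\in\mathcal S$ has a regular segment $[-b,\tau]$, with $b,\tau>0$, all of whose neutral fields are tangent to $\mathcal S$ at $y$.*

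*Proof.* Let $I$ be the set of labels met during $(-\infty,t^*)$. Apply Lemma 2(b) backwards from just before $t^*$. For almost every $y$, this half-orbit is regular and nonresonant, and $I\ne\emptyset$. By Lemma 1 it suffices to show that translations by $A_I$ are tangent to $\mathcal S$ at almost every such $y$.

Fix $I$. The points that are not $I$-typical form an $A_I$-invariant null set. By Fubini's theorem, this set has zero area in the part of $\mathcal S$ where $A_I$ is not tangent to $\mathcal S$. So we may assume that $y$ is $I$-typical.

Its trajectories in $Q$ and $Q_I$ agree up to time $t^*$. Hence
$$q^*+A_I\subset\Omega(y)\subset Q.$$
Thus $A_I$ is orthogonal to every normal at $q^*$, and Lemma 2(a) shows that it is tangent to $\mathcal S$. ∎

## 5. The local Hopf argument

### Curves that break late

A *stable curve* is a $C^1$ family of regular trajectories $\gamma_s(t)$, $0\le s<1$, $t\ge0$, such that the variation $J_s=\partial_s\gamma_s$ is orthogonal to the velocity and $|J_s(t)|$ is nonincreasing in $t$. Its length at time $t$ is $\ell(t)=\int_0^1|J_s(t)|\,ds$.

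If $\ell(0)\le\rho$, the trajectories stay within $\rho$ of each other and converge uniformly to a path $\gamma_1$. Away from the walls their velocities are also within $O(\rho)$ of each other. The curve *breaks* at the time of the first singular collision of $\gamma_1$, if there is one.

Let $\mathcal B(N,\rho)$ be the set of initial phase points of $\gamma_0$, over all stable curves with $\ell(0)\le\rho$ that break during $(N,N+1]$.

**Lemma 6.** *For every $\eta>0$ there is $N$ such that $\mathcal B(N,\rho)$ has outer measure at most $\eta\rho$ for all small $\rho$.*

*Proof.* Shift time so that the curves start at $-N$. Let $x$ be the phase point of $\gamma_0$ at time 0, and let $y\in\mathcal S$ be a limit of the phase points of $\gamma_s$ at time 0 as $s\to1$. Since $\mu$ is invariant, it suffices to bound the measure of the possible $x$.

Call $y_0\in\mathcal S$ *good* if $\mathcal S$ is a smooth hypersurface near $y_0$ and the conclusion of Lemma 5 holds. Call it *bad* otherwise. The bad points have zero area.

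*Near a good point $y_0$.* Let $\varphi$ be the signed distance to $\mathcal S$, and put $\mathcal I(J)=\beta_J(\tau)-\beta_J(-b)\ge0$. At $y_0$, the functional $d\varphi$ vanishes on the kernel of $\mathcal I$, and the form $\mathcal I(J)+|J(0)|^2$ is positive definite. So for some constant $C_0$,
$$d\varphi(J)^2\le C_0\,\mathcal I(J)+\eta^2|J(0)|^2\tag{1}$$
holds strictly at $y_0$ for $J\ne0$. It therefore holds in a neighbourhood of $y_0$.

Along a stable curve $\beta_J\le0$, so $\mathcal I(J)\le-\beta_J(t)$ for $t\le-b$. Integrating over $[-N,-b]$ gives
$$2(N-b)\,\mathcal I(J)\le|J(-N)|^2 .$$
For large $N$, (1) now gives $|d\varphi(J)|\le2\eta|J(-N)|$. Integrate along the curve. If $y$ is near $y_0$, $N$ is large and $\rho$ is small, then
$$\operatorname{dist}(x,\mathcal S)\le2\eta\rho.\tag{2}$$

*Near a bad point $y_0$.* Describe an orbit by its endpoints:
$$E(x,\lambda)=\big(q(x),\,q(S^\lambda x)\big)\in\mathbb T^{2d},\qquad 1\le\lambda\le2.$$
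If $J(0)=0$, convexity gives $|J(\lambda)|\ge|J'(0)|$. Hence the Jacobian of $E$ has absolute value at least 1. Being semialgebraic, $E$ has bounded multiplicity on the set where it is smooth. Therefore, for sets $X$ of regular points,
$$\mu(X)\le C\operatorname{vol}E(X\times[1,2]).\tag{3}$$

The closure $\Gamma$ of the graph of $E$ has finite fibres over $M\times[1,2]$. Indeed, by (B), a limit of regular trajectories follows one of finitely many sequences of walls. A line either meets a wall in at most two points, or lies in it and is unchanged by reflection there.

For $F\subset\mathcal S$, let $\mathcal E(F)\subset\mathbb T^{2d}$ be the set of values of $\Gamma$ over $F\times[1,2]$. Over $\mathcal S\times[1,2]$, the set $\Gamma$ is a finite union of graphs of smooth maps on strata. So $\mathcal E(\mathcal S)$ is semialgebraic of dimension at most $2d-1$, and $\mathcal E(\{\text{bad points}\})$ has zero $(2d-1)$-dimensional measure.

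Cover the latter set by open balls $B_j$ with radii $\rho_j$ satisfying $\sum\rho_j^{2d-1}<\eta$. Since $\Gamma$ is compact, finitely many of these balls cover $\mathcal E(\{y\})$ for all $y$ near $y_0$. For such $y$ and every $\lambda$,
$$E(x,\lambda)\text{ is within }2\rho\text{ of one of these finitely many sets }\mathcal E(\mathcal S)\cap B_j.\tag{4}$$

*Conclusion.* Finitely many of these neighbourhoods cover the compact set $\mathcal S$. So for large $N$ and small $\rho$, every possible $x$ satisfies (2) or (4). By (S) and (3), these points have measure at most $C\eta\rho$, where $C$ depends only on the table. ∎

### Leaves near a sufficient point

Call an interior point $x_0=(q_0,v_0)$ *sufficient* if it has a regular segment $[0,b]$ with no nonzero neutral field. Fix such a point. By compactness, there are a neighbourhood $V$ of $x_0$ and constants $c,\epsilon,\theta\in(0,1)$ such that, along orbits starting in $V$:

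* there is no collision during $[-\epsilon,\epsilon]$;
* $\beta_J(b)-\beta_J(0)\ge c\,(|J(0)|^2+|J'(0)|^2)$;
* if $|J|$ is monotone on $[0,b]$, the smaller of $|J(0)|,|J(b)|$ is at most $\theta$ times the larger.

Almost every point of $V$ returns to $V$ with positive frequency, so all nonzero fields with $J'(0)=0$ grow exponentially. This gives $d-1$ positive exponents, and symplecticity gives $d-1$ negative ones. Thus **the exponents are nonzero almost everywhere in $V$**, and (P) applies.

Take the transversal $\Pi=\{q-q_0\perp v_0\}\cap V$. Use as coordinates $u=q-q_0$ and the projection $w$ of $v$ to $v_0^\perp$. For a tangent vector, $\beta(0)=\langle\delta u,\delta w\rangle$. After decreasing $c$, we have
$$\begin{aligned}\beta(b)\le0&\ \Longrightarrow\ \langle\delta u,\delta w\rangle\le-c\,(|\delta u|^2+|\delta w|^2),\\ \beta(-\epsilon)\ge0&\ \Longrightarrow\ \langle\delta u,\delta w\rangle\ge c\,|\delta w|^2.\end{aligned}\tag{5}$$
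The first line applies to tangents of stable leaves and to the fields $Y$ of $\mathcal S_N^+$. The second applies to tangents of unstable leaves and to the fields $Y$ of $\mathcal S_N^-$.

Leaves are therefore locally graphs $w=\psi(u)$ of slope at most $1/c$. A leaf has *size $\delta$ at $p$* if it contains such a graph through $p$ over the ball $|u-u(p)|<\delta$. For a large constant $\kappa$, independent of $N$, the following hold.

* **(L1)** This graph lies in $B(p,\kappa\delta)$.
* **(L2)** A stable and an unstable leaf of size $\delta$ at points within $2\delta/\kappa$ of each other meet transversally. Indeed, $\psi^u-\psi^s$ is $O(\delta/\kappa)$ at the centre and is strongly monotone by (5), so it has a nondegenerate zero.
* **(L3)** Let $n=(n_u,n_w)$ be a unit normal to the hypersurface $\mathcal S_N^-\cap\Pi$. Moving along a stable leaf with $\delta u=n_w$ decreases $\langle n,\cdot\rangle$ at rate at least $c$. To see this, apply (5) to $Y=(n_w,-n_u)$ and to the leaf. For $\mathcal S_N^+$ and unstable leaves, it increases at rate at least $c$.

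Let $U\subset\Pi$ be any sufficiently small open ball about $x_0$. In the next two propositions, balls and distances are taken in $\Pi$.

**Proposition 7.** *For every $\eta>0$ there is $N$ such that the following holds for all small $\delta$. Outside a set of measure $\eta\delta$, every $x\in U$ with $\operatorname{dist}(x,\mathcal S_N^+)>\kappa\delta$ has a stable leaf of size $\delta$ at $x$. The same holds for unstable leaves and $\mathcal S_N^-$.*

*Proof.* We treat stable leaves; the other case is symmetric. Choose a neighbourhood $V'\Subset V$ of $\overline U$. When one point of a short stable curve is in $V'$, the whole curve is in $V$. So there is $\theta_1<1$ such that, if $\gamma_0$ visits $V'$ at $m$ integer times in $[0,n]$, then
$$\ell(n)\le C\theta_1^m\ell(0).\tag{6}$$

By recurrence, almost every $x\in U$ has infinitely many returns at which the local stable manifold has some fixed size $\delta_x>0$. Choose one so late that (6) shrinks lengths of order $\delta$ far below $\delta_x$. Pull back this local manifold, and continue it as a graph along each radius of the ball $|u-u(x)|<\delta$.

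After the time shift $-\int\langle v,du\rangle$, each resulting path is a stable curve of length at most $C\delta$. Its image stays away from the boundary of the local manifold. So the continuation can stop only at a point with a singular forward orbit, within $\kappa\delta$ of $x$.

Take $N_0$ from Lemma 6 and put $N=N_0+2$. If $x$ violates the conclusion, one of these curves breaks after time $N_0+1$. Thicken the set of such $x$ along the flow for a fixed short time, staying inside $V'$. For each resulting point $x'$ there is an integer $n\ge0$ with
$$S^nx'\in\mathcal B(N_0,C\theta_1^m\delta),$$
where $m$ counts the visits of $x'$ to $V'$ at times $0,\dots,n$.

For fixed $m$, the images belonging to different $n$ are disjoint, because $n$ is the time back to the $m$-th most recent visit. The total measure is therefore at most
$$\sum_{m\ge1}\mu\big(\mathcal B(N_0,C\theta_1^m\delta)\big)\le C'\eta\delta,$$
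with $C'$ independent of $\eta$. ∎

**Proposition 8.** *Suppose that, after a null set is removed, a measurable function $h$ on $U$ is constant on every stable and every unstable leaf in $U$. Then $h$ is constant almost everywhere.*

*Proof.* Put $r=\delta/\kappa$. Let $H$ be the set of points having both leaves of size $\delta$. Let $O$ be the open set of points $p\in U$, farther than $2\kappa\delta$ from $\partial U$, for which $H\cap B(p,r)$ has positive measure.

By (L2) and (P2), $h$ equals a constant $F(p)$ almost everywhere on $H\cap B(p,r)$. The function $F$ is locally constant on $O$. For the same reason, for almost every $z$,
$$h(z)=F(p)\quad\text{whenever a leaf of $z$ in $U$ has size $\delta$ at $p\in O$.}\tag{7}$$

*Choosing a segment.* Fix $K$ with $c(K-1)>\kappa+3$, and put $R=\kappa K+2$. Given $\eta$, take $N$ from Proposition 7. Let $X_\delta$ be the union of its stable and unstable exceptional sets for sizes $\delta$ and $K\delta$. Then $|X_\delta|\le C\eta\delta$.

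Choose $x,y\in U$ independently and uniformly, and let $T_\delta$ be the $R\delta$-neighbourhood of the segment $[x,y]$. Write $m=\dim\Pi$. Given $x$, a point $p$ lies in $T_\delta$ with probability at most $C(\delta/|x-p|)^{m-1}$, which is integrable in $x$. Hence the expected measure of $X_\delta\cap T_\delta$ is at most $C\eta\delta^m$. By Markov's inequality and Fatou's lemma, with probability at least $1-C\eta$,
$$|X_\delta\cap T_\delta|<|B(0,r)|\quad\text{for arbitrarily small }\delta.\tag{8}$$
The constants here do not depend on $N$.

By Lemma 2, $\mathcal S_N^+\cap\mathcal S_N^-$ has codimension at least 2. So almost every segment meets $\mathcal S_N^+\cup\mathcal S_N^-$ in finitely many interior points. Each is a transversal crossing at a smooth point of exactly one of the two sets. Fix such a segment satisfying (8), and a sufficiently small $\delta$ as in (8).

No $r$-ball in $T_\delta$ is covered by $X_\delta$, even modulo null sets. Hence $O$ contains every point that is within $(R-1)\delta$ of the segment and farther than $(\kappa+1)\delta$ from $\mathcal S_N^+\cup\mathcal S_N^-$. Thus $F$ is constant along the segment between crossings. By (7), $F(x)=h(x)$ and $F(y)=h(y)$.

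*Passing a crossing.* Consider a crossing $p_0\in\mathcal S_N^-$; the other case is symmetric. Since $p_0\notin\mathcal S_N^+$, some $z\in B(p_0,r)$ satisfies (7) and has a stable leaf of size $K\delta$. By (L3), the points $p_\pm$ of this leaf over $u(z)\pm(K-1)\delta n_w$ lie on opposite sides of $\mathcal S_N^-$, farther than $(\kappa+1)\delta$ from it. So $p_\pm\in O$, and (7) gives $F(p_+)=F(p_-)$.

Move $p_\pm$ parallel to the segment, away from the hypersurface, for a small fixed distance, and then straight to the segment. These paths stay in $O$. Hence $F$ has the same value before and after the crossing.

Thus $h(x)=h(y)$ with probability at least $1-C\eta$. Let $\eta\to0$. ∎

## 6. The global argument

Fix a bounded invariant function $f$ on $M$. Statements that $f$ is locally a function of $P_Iv$ are meant almost everywhere.

Split $q=q_L+q_A$ and $v=v_L+v_A$ according to $A_I^\perp\oplus A_I$. Under the $Q_I$-flow, $v_A=P_Iv$ is constant and $q_A$ moves linearly. The point $\bar x=(q_L,v_L/|v_L|)$ follows, at constant speed, the billiard flow of the quotient table $Q_I/A_I$.

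Call an interior point $x_0$ *$I$-sufficient* if it has a regular nonresonant forward segment with label set $I$. By Lemma 1, $\bar x_0$ is then sufficient in the quotient, so §5 applies to it.

A *box* about $x_0$ is a small product neighbourhood in four coordinates: a point of $U$, the quotient flow time, $q_A$, and $v_A$. A *stable sheet* is obtained from a stable leaf in $U$ by fixing $v_A$ and letting the flow time and $q_A$ vary. Stable sheets are locally uniformly Lipschitz graphs $v=v(q)$, and their tangent vectors satisfy $\langle\delta q,\delta v\rangle\le0$. Unstable sheets are defined likewise.

**Lemma 9.** *Let $W$ be a box about an $I$-sufficient point, and let $Z\subset W$ be relatively closed. Suppose that $f$ is locally a function of $P_Iv$ on $W\setminus Z$. Suppose also that a dense set of points of $Z$ have regular forward orbits with labels in $I$. Then, after a null set is removed, $f$ is constant on every stable sheet. The same holds for backward orbits and unstable sheets.*

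*Proof.* The forward $Q_I$-trajectories of two points on a stable sheet are asymptotic, up to a time shift and a translation in $A_I$. Discard the points that are not $I$-typical. If a sheet contains a typical point $x$, then all its points have the same forward limit set $\Omega(x)$.

Suppose $\Omega(x)\not\subset Q$. The forward $Q_I$-trajectory of each point of the sheet leaves $Q$, and so do those of all nearby points. Hence the sheet misses $Z$. It is connected and $P_Iv$ is constant on it. So $f$ is constant on it, outside a null subset of $W$ that does not depend on the sheet.

On the set of typical points with $\Omega\subset Q$, the two flows agree almost everywhere. Hence $f\cdot1_{\{\Omega\subset Q\}}$ is invariant under the $Q_I$-flow. By Lemma 4 it is a function of $(\bar x,v_A)$, invariant under the quotient flow. Such a function is an almost everywhere limit of forward Birkhoff means of continuous functions supported away from the walls. These means are constant on stable sheets, as in Hopf's argument. ∎

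Let $G_I$ be the open set of interior points that lie on a regular segment with label set exactly $I$. On $G_I$ we have $v\notin A_I$, so $P_Iv$ is a submersion there.

**Proposition 10.** *For every nonempty $I$, the function $f$ is locally a function of $P_Iv$ on $G_I$.*

*Proof.* Take a maximal $I$ for which this fails. Let $Z\ne\emptyset$ be the relatively closed set of points of $G_I$ near which it fails.

By maximality, every regular segment through a point of $Z$ has all its labels in $I$. Near such a segment $P_Iv$ is conserved. So $Z$ is invariant under regular pieces of the flow.

**Case 1: points with regular nonresonant two-sided orbits are dense in $Z$.** Flow one of them backwards until it is $I$-sufficient. In a box about it, Lemma 9 applies in both time directions. So $f$ is independent of $q_A$ and of the flow time, and Proposition 8 applies for almost every $v_A$. Thus $f$ is a function of $P_Iv$ in the box, a contradiction.

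**Case 2: they are not dense.** Then a nonempty relatively open subset of $Z$ consists of points with singular or resonant orbits. By Lemmas 1(b) and 2(a), it is covered by countably many submanifolds. Each has codimension at least 2, or is carried by a regular piece of the flow to a diverging or converging hypersurface.

Apply Baire's theorem to compact pieces of these submanifolds, and move along the flow if necessary. We obtain an open set $O\subset G_I$ with
$$\emptyset\ne Z\cap O\subset\Sigma,$$
where $\Sigma$ is a single submanifold that has codimension at least 2, is diverging, or is converging.

If $\Sigma$ has codimension at least 2, then by Sard's theorem the same is true of its intersection with almost every level set of $P_Iv$. So it does not locally disconnect these level sets, and $Z\cap O=\emptyset$, a contradiction. Reversing time if necessary, we may therefore assume that $\Sigma=\{\varphi=0\}$ is diverging.

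Since $P_Iv$ is a submersion on $\Sigma$, we can shrink $O$ so that $f=g_\pm(P_Iv)$ on $\{\pm\varphi>0\}$. Put
$$D=\{x\in O:\ g_+(P_Iv)\neq g_-(P_Iv)\}.$$
Then $Z\cap O$ is the support of the area measure on $D\cap\Sigma$.

By Lemma 2(b), points with a regular nonresonant forward orbit and at least one future collision are dense in $Z\cap O$. Among them choose $x_0$ whose forward label set $I'\subset I$ is maximal. It is $I'$-sufficient, and all such points near it have the same forward label set. Since $P_Iv$ is a function of $P_{I'}v$, Lemma 9 applies with $I'$ in a box $W\subset O$ about $x_0$. By (P1),
$$\text{for almost every }x\in D\cap W,\text{ no stable sheet of $x$ meets both sides of }\Sigma.\tag{9}$$

We now contradict (9). Normalize $\varphi$ so that $d\varphi=\langle Y',\delta q\rangle-\langle Y,\delta v\rangle$ at $x_0$. If $W$ is small, moving along any stable sheet with $\delta q=Y$ increases $\varphi$ at rate at least $\frac12\beta_Y>0$.

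Fix a smaller box $W'\Subset W$ about $x_0$. There is $\epsilon'>0$ such that, for small $\delta$, the sheet of $x\in W'$ meets both sides of $\Sigma$ whenever $|\varphi(x)|<\epsilon'\delta$ and the underlying leaf has size $\delta$. The set
$$\{x\in D\cap W':|\varphi(x)|<\epsilon'\delta\}\tag{10}$$
has measure at least $c_1\delta$ for some $c_1>0$.

Apply Proposition 7 to $Q_{I'}/A_{I'}$, with $\eta$ much smaller than $c_1$. The points of $W$ lying over the resulting set $\mathcal S_N^+$ form a closed set. By Lemma 2(b) for $Q_{I'}$, it meets $\Sigma$ in zero area. So only measure $o(\delta)$ of the set (10) lies within $O(\delta)$ of it. Among the remaining points, all but measure $C\eta\delta$ have an underlying leaf of size $\delta$. This contradicts (9). ∎

## 7. Proof of the Theorem

Consider an interior point whose velocity lies in no rational hyperplane. It has a next and a previous collision, and it belongs to some $G_I$ unless both are singular. By Lemma 2, the points where both are singular lie in countably many submanifolds of codimension at least 2.

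By Proposition 10 and Sard's theorem, for almost every $v$ the function $f(\cdot,v)$ is locally constant on $\operatorname{int}Q$ outside a closed set of zero $(d-1)$-dimensional Hausdorff measure. Such a set does not disconnect a domain. By (i), $f=g(v)$ almost everywhere.

The stabilizer of $g\in L^2(\mathbb S^{d-1})$ is a closed subgroup of $O(d)$. By invariance of $f$, it contains the reflections $R_\nu$ for all $\nu$ in a nonempty open subset of the unit sphere of each $L_i$. Differentiating $R_\nu R_{\nu'}$ at $\nu'=\nu$ shows that its Lie algebra contains $\nu\wedge L_i$. These $\nu$ span $L_i$, so the Lie algebra contains $\mathfrak{so}(L_i)$.

If $0\ne e\in L\cap L'$, then $\mathfrak{so}(L)+\mathfrak{so}(L')$ contains $e\wedge(L+L')$, which generates $\mathfrak{so}(L+L')$. By (iii), $g$ is therefore invariant under $SO(\sum L_i)$. So $g$ depends only on the projection of $v$ to $(\sum L_i)^\perp=\bigcap A_i$. Unbounded invariant functions are handled by truncation.

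If $\bigcap A_i=\{0\}$, this proves ergodicity. Almost every forward orbit then meets every cylinder, and it is regular and nonresonant. By Lemma 1, almost every point is sufficient. We showed in §5 that the transversal exponents are nonzero almost everywhere near any sufficient point. Hence the flow is completely hyperbolic. ∎

As in [S1], the Bernoulli property then follows from [CH, OW].

## References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BCST] P. Bálint, N. Chernov, D. Szász, I. P. Tóth, Multi-dimensional semi-dispersing billiards: singularities and the fundamental theorem, *Ann. Henri Poincaré* 3 (2002), 451–482.

[BFK] D. Burago, S. Ferleger, A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, *Ann. of Math.* 147 (1998), 695–708.

[CH] N. Chernov, C. Haskell, Nonuniformly hyperbolic K-systems are Bernoulli, *Ergodic Theory Dynam. Systems* 16 (1996), 19–44.

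[CS1] N. Chernov, N. Simányi, Flow-invariant hypersurfaces in semi-dispersing billiards, arXiv:math/0603360.

[CS2] N. Chernov, N. Simányi, Upgrading the Local Ergodic Theorem for planar semi-dispersing billiards, arXiv:0705.4125.

[KS] A. Katok, J.-M. Strelcyn, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. 1222, Springer, 1986.

[KSS] A. Krámli, N. Simányi, D. Szász, A "transversal" fundamental theorem for semi-dispersing billiards, *Comm. Math. Phys.* 129 (1990), 535–560.

[OW] D. Ornstein, B. Weiss, On the Bernoulli nature of systems with some hyperbolic structure, *Ergodic Theory Dynam. Systems* 18 (1998), 441–456.

[S1] N. Simányi, Proving the ergodic hypothesis for billiards with disjoint cylindric scatterers, arXiv:math/0207223.

[S2] N. Simányi, The Boltzmann–Sinai ergodic hypothesis in full generality, arXiv:1007.1206.

[SC] Ya. G. Sinai, N. Chernov, Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls, *Russian Math. Surveys* 42:3 (1987), 181–207.

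[SS] N. Simányi, D. Szász, Non-integrability of cylindric billiards and transitive Lie group actions, *Ergodic Theory Dynam. Systems* 20 (2000), 593–610.

[Sz] D. Szász, Ball-avoiding theorems, *Ergodic Theory Dynam. Systems* 20 (2000), 1821–1849.

[W] R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, *Pacific J. Math.* 159 (1993), 177–184.

[Wo] M. Wojtkowski, Invariant families of cones and Lyapunov exponents, *Ergodic Theory Dynam. Systems* 5 (1985), 145–161.
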